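\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Cells}{\operatorname{Cells}}
\newcommand{\TCell}{\operatorname{TCell}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inr}{\operatorname{inr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}

\begin{document}

\title{\textbf{Locally Interacting Nested Tessellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random tessellations of $\R^d$ that grow from the empty tessellation by recursive cell division are considered, where the split kernel of a cell may depend on time and on the surrounding cells. Under a non-concentration bound and a lower bound for nearly central cuts, it is shown that exactly one whole-space process is compatible with the kernel, however strong the interaction. The process is mixing and is the limit of its finite volume versions, both at a polynomial rate in total variation. No spatial Markov property, continuity, invariance or ergodicity assumption of the Schreiber--Th\"ale theorem is needed. A counterexample shows that those assumptions alone do not guarantee existence. For non-interacting cells with general life-times, uniqueness and a sharp integral test for existence are obtained.
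\end{abstract}

\section{Introduction}

Cell division processes are basic models for crack patterns and other hierarchical structures. A cell waits for a random time and is then cut by a random hyperplane, after which both pieces continue in the same way. In a bounded window this defines a jump process, and Cowan \cite{Cowan} proposed many rules of this kind. In the whole space there is no first cut, so existence and uniqueness both require proof. For the iteration stable (STIT) tessellations of Nagel and Wei\ss\ \cite{NW}, existence follows from spatial consistency, but this property essentially characterizes them \cite{NB}.

Schreiber and Th\"ale \cite{ST} asked when a family of split kernels, possibly depending on time and on the environment of the cell, determines a unique tessellation of $\R^d$. Their main theorem addresses shape-driven Markov kernels. These ignore time and environment, respect isometries and scaling, and have the total mass of the STIT kernel. The theorem also assumes a continuous density (condition [SKR1] there) and a unique invariant law for an associated Markov chain of shapes (condition [SKR2]). They conjectured that the second condition follows from the first.

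Two later papers are closest to ours. Georgii, Schreiber and Th\"ale \cite{GST} constructed interacting processes that start from a given tessellation with bounded cells. They proved uniqueness for suitable kernels of bounded range when $d=1$, and left open the problem of finding sufficient conditions for uniqueness in higher dimensions. Mart\'inez and Nagel \cite{MN23} treated independent cells with the STIT division rule and other life-times. They gave a sufficient condition for existence and verified it for intrinsic volumes when all cuts are axis-parallel. Uniqueness, and existence for constant split rate, remained open there.

We answer the question of \cite{ST} for a large class of interacting kernels in every dimension (Theorem \ref{Main}). The assumptions listed above are replaced by two bounds on the split density and a locality condition, none of which involves a small parameter. In particular, the class has no phase transition under the empty start. We also obtain rates of convergence and of mixing. Our two bounds do not follow from the hypotheses of \cite{ST}, but some addition is unavoidable. Proposition \ref{Counter} gives a kernel that satisfies those hypotheses as stated and has no stationary tessellation, and it also disproves the conjecture. The examples proposed in \cite{ST} are covered by our results. Theorem \ref{Life} settles the two questions from \cite{MN23} for processes with empty start, and gives existence for all intrinsic volumes of positive order and all directional distributions. We do not treat the non-empty initial tessellations of \cite{GST}.

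The proof rests on the fact that cells at time $t$ have size about $1/t$, so that influence can travel only a short distance in all of the remaining time. If two processes ever share the cell containing the origin, they therefore have a positive chance to agree near the origin forever. The empty start offers such a chance on infinitely many scales. Several ingredients have known ancestors. Shielding a region by the zero cell is the encapsulation idea used for STIT tessellations in \cite{MN14,MN16}. Tracing discrepancies along chains is in the spirit of disagreement percolation \cite{BM}. Power sums are a standard tool of fragmentation theory \cite{Bertoin}, and our renewal step follows the pattern of Harris' theorem \cite{HM}. Theorem \ref{Life} uses the spine construction of \cite{MNW,ST} and the change of clock of \cite{MN23}.

Section \ref{secNested} fixes the framework, and Section \ref{secResults} contains the results and examples. Section \ref{secGeometry} gives estimates on the geometry of the cells. The theorems are proved in Section \ref{secProof} and the counterexamples in the Appendix.

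\section{Nested Tessellations and Their Split Kernels}\label{secNested}

Let $d\ge2$, and let $\mathcal R$ be an even probability measure on the unit sphere that is not concentrated on a great subsphere. Let $\Lambda$ be the image of $\mathcal R(de)\,dx$ under the map sending $(e,x)$, $x\in\R$, to the hyperplane $\{\langle\cdot,e\rangle=x\}$. Write $[K]$ for the set of hyperplanes hitting a convex body $K$, and $w(K,e)$ for its width in direction $e$. Then
\[
\ell(K):=\Lambda([K])=\int w(K,e)\,\mathcal R(de),\qquad \kappa\diam K\le\ell(K)\le\diam K,
\]
where $\kappa=\min_{|v|=1}\int|\langle v,e\rangle|\,\mathcal R(de)>0$. The open ball of radius $r$ about the origin is $B_r$, so that $\Lambda([B_r])=2r$. Polytopes and convex bodies are compact with interior points, unless another dimension is specified.

A \textbf{nested tessellation} $y$ is a collection of $(d-1)$-dimensional polytopes, called facets, marked with birth times in $(0,\infty)$. We write $y(t)$ and $y(t-)$ for the marked facets born up to time $t$ and before time $t$. The following is required.
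\begin{description}
\item{\bf [Local finiteness]} For each $t>0$, every bounded set meets finitely many facets of $y(t)$. The closures of the components of their complement are polytopes, which form the set $\Cells(y(t))$.
\item{\bf [Binary subdivisions]} A facet born at time $s$ has the form $c\cap H$, where $c\in\Cells(y(s-))$ and the hyperplane $H$ divides $c$ into two cells $c^+,c^-$ of $y(s)$. We call $(s,c,H)$ a \textbf{split}.
\end{description}
Thus every bounded set lies in a single cell at all sufficiently small times. This is the \textbf{empty start}. The \textbf{trace} $y|_U$ on an open set $U$ consists of the non-empty intersections of facets with $U$, together with their birth times.

A \textbf{split kernel} is a measurable family of finite measures
\[
\Phi_s(dH|c,y)=f_s(H|c,y)\,\Lambda(dH)
\]
on $[c]$, where $y$ is the history before time $s$ and $c$ is one of its cells. Densities are set to zero off $[c]$. The kernel is \textbf{Markov} if it does not depend on $y$. The density $1$ gives the STIT tessellation. A random nested tessellation $Y$ is \textbf{compatible} with $\Phi$ if its birth times are a.s.\ distinct and
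\begin{equation}\label{Comp}
\E\sum_{\text{splits }(s,c,H)}\xi_s(c,H)
=\E\int_0^\infty\sum_{c\in\Cells(Y(s-))}\int\xi_s(c,H)\,\Phi_s(dH|c,Y(s-))\,ds
\end{equation}
for every non-negative $\xi$ that is predictable for the filtration of $Y$. This is the martingale form of the generator condition in \cite{ST}.

By (\ref{Comp}), a fixed point a.s.\ lies on no facet. Hence the \textbf{zero cell} $Z_s$, the cell of $Y(s)$ containing the origin, is well defined, and $Z_s\uparrow\R^d$ as $s\downarrow0$. We write $\Delta(Z)$ for the distance from the origin to $\partial Z$.

We use two standard facts about non-explosive marked point processes \cite{Jacod}. First, intensities that are given functions of the process's own past determine its law. Second, let $\sigma$ be a stopping time and let $q(s)$ be the total intensity of the points of some specified type, with $\int^\sigma q(s)\,ds$ bounded. Then
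\begin{equation}\label{Girsanov}
\mathbf 1\{\text{no such point up to time }\sigma\}\exp\Big(\int^\sigma q(s)\,ds\Big)
\end{equation}
is a probability density. Under the new measure these points have intensity zero up to $\sigma$, and all other intensities are unchanged.

\section{Locally Interacting Tessellations}\label{secResults}

\subsection{The Basic Setting}

Fix constants $0<a\le1\le b$, $0<\gamma\le1$, $0<\eta<1$ and $\rho>0$. The \textbf{core} of a convex body $c$ with centroid $z$ is $c^\eta=z+\eta(c-z)$. A density $f$ on $[c]$ is \textbf{admissible} if it has the following two properties.
\begin{description}
\item{\bf [Non-concentration]} $\int_Af\,d\Lambda\le b\,\ell(c)^{1-\gamma}\Lambda(A)^\gamma$ for all Borel sets $A\subseteq[c]$.
\item{\bf [Central cuts]} $f\ge a$ on $[c^\eta]$.
\end{description}
Every density with values in $[a,b]$ is admissible, and so is the minimum of two admissible densities. An admissible density has total mass between $a\eta\ell(c)$ and $b\ell(c)$. It may be unbounded, and it may vanish on all hyperplanes that miss the core.

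Let $\Nb_s(c,y)$ be the union of all cells of $y$ at distance at most $\rho(\ell(c)+1/s)$ from $c$. We call $\Phi$ \textbf{regular} if all its densities are admissible and it satisfies
\begin{description}
\item{\bf [Locality]} If $y$ and $y'$ have the same trace on an open set containing $\Nb_s(c,y)$, then $f_s(\cdot|c,y)=f_s(\cdot|c,y')$.
\end{description}

We also need finite volume dynamics with arbitrary boundary behaviour. A \textbf{window process} lives on a probability space with a filtration $(\F_s)$. It starts at a time $u\ge0$ from a single $\F_u$-measurable polytope $W$, and its cells split at distinct times with predictable admissible densities $g_s(H|c)$, in the sense of (\ref{Comp}). Its number of cells is dominated by a Yule process of rate $b\ell(W)$, so it does not explode. A window process $Y$ is a \textbf{$\Phi$-process} if
\begin{equation}\label{Inner}
g_s(\cdot|c)=f_s(\cdot|c,Y(s-))\qquad\text{whenever }\Nb_s(c,Y(s-))\subset\Int W .
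\end{equation}
Here $f_s$ is evaluated on any extension of $Y(s-)$ to $\R^d$, and by {\bf [Locality]} the choice does not matter. If $\Phi$ is regular, the evolution of a compatible tessellation inside one of its cells at time $u$ is a $\Phi$-process.

\subsection{Main Results}

We write $\mathcal L$ for the law of a random object and $\TV$ for the total variation distance.

\begin{theorem}[Existence and uniqueness]\label{Main}
For every regular split kernel $\Phi$ there is a compatible nested tessellation $Y^\Phi$ of $\R^d$, and its law is unique. There are $C,\theta>0$, depending only on $d,\mathcal R,a,b,\gamma,\eta,\rho$, such that the following holds.
\begin{itemize}
\item[(a)] If $Y$ is a $\Phi$-process started from $W\supseteq B_R$ at a time $u\le1/(2R)$, then for all $r>0$
\[
\TV\big(\mathcal L(Y|_{B_r}),\mathcal L(Y^\Phi|_{B_r})\big)\le C(r/R)^\theta .
\]
\item[(b)] If $x_1,\dots,x_m$ have mutual distances at least $R$, then the joint law of the traces $Y^\Phi|_{x_i+B_r}$ is within total variation distance $Cm(r/R)^\theta$ of the product of their laws.
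\item[(c)] Every isometry of $\R^d$ and every scaling $(s,x)\mapsto(s/\alpha,\alpha x)$ that preserves the intensities $\Phi_s(dH|c,y)\,ds$ preserves the law of $Y^\Phi$.
\item[(d)] Suppose all translations and scalings preserve the intensities. Then $Y^\Phi$ is stationary and mixing of all orders, and $Y^\Phi(t)\overset D=\alpha Y^\Phi(\alpha t)$. The cell intensity is positive and finite. The typical cell $\TCell(t)$ has finite mean volume and the law of $t^{-1}\TCell(1)$, and its volume-weighted version is the zero cell up to translation. If $\Phi_s([c]|c,y)=\ell(c)$ always, then $\E\,\ell(\TCell(t))=d/t$.
\item[(e)] Suppose the kernel in (d) is Markov and does not depend on $s$. Let a polytope with the origin in its interior dilate at unit exponential rate and split according to $\Phi$, the piece containing the origin being kept. This dynamics has the law of the zero cell of $Y^\Phi(1)$ as its only stationary law, and converges to it exponentially fast in total variation from every initial polytope.
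\end{itemize}
\end{theorem}

The traces in (a) and (b) include all birth times in $(0,\infty)$. Uniqueness holds among all compatible tessellations, stationary or not.

\begin{remark}
A kernel given only up to a time $t$ can be continued by the STIT kernel, so the theorem also holds on bounded time intervals. There, an interaction of fixed range $r$ satisfies {\bf [Locality]} with $\rho=rt$.
\end{remark}

For Markov kernels the total split rate need not be comparable to $\ell(c)$. Let $\inr(c)$ denote the inradius of $c$.

\begin{theorem}[General life-times]\label{Life}
Let $\Phi(dH|c)$ be a time-independent Markov split kernel whose mass $\lambda(c)=\Phi([c]|c)$ is bounded on the polytopes contained in any bounded set. Fix $r_0>0$ and call $c$ large if $\inr(c)\ge r_0$. Assume that for large $c$ we have $\lambda(c)>0$ and that $\ell(c)\Phi(\cdot|c)/\lambda(c)$ has an admissible density. Then there is at most one compatible nested tessellation in law. Moreover, let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing and put
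\[
I(\psi)=\int_1^\infty\frac{dx}{x\,\psi(x)} .
\]
\begin{itemize}
\item[(a)] If $\lambda(c)\ge\psi(\inr c)$ for large $c$ and $I(\psi)<\infty$, a compatible nested tessellation exists.
\item[(b)] If $\lambda(c)\le\psi(\diam c)$ for large $c$ and $I(\psi)=\infty$, none exists.
\end{itemize}
\end{theorem}

To compare with \cite[Theorem 1]{ST}, take $\mathcal R$ uniform. A kernel is shape-driven and satisfies [SKR1] if it is Markov, time-independent and of mass $\ell(c)$, and its density $f(H|c)$ is continuous in $H$ and invariant under similarities applied to the pair $(H,c)$. Its \textbf{shape chain} splits a polytope according to the normalized kernel, keeps either piece with probability $1/2$, and then centres and rescales that piece to $\ell=1$. Condition [SKR2] says that this chain has exactly one invariant probability measure.

\begin{proposition}\label{Counter}
Let $d=2$.
\begin{itemize}
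\item[(a)] There is a shape-driven kernel satisfying {\rm[SKR1]} and {\rm[SKR2]} with which no stationary nested tessellation is compatible.
\item[(b)] There is a shape-driven kernel satisfying {\rm[SKR1]} but not {\rm[SKR2]}.
\end{itemize}
\end{proposition}

\begin{remark}
Theorem \ref{Main}(e) replaces the description of the typical cell through equiprobable pieces in \cite[Theorem 1(d),(e)]{ST}. That description fails for the planar isotropic STIT tessellation, whose typical cell is that of a Poisson line tessellation. The integral representation stated there makes size and shape independent, whereas $\ell$ is Gamma distributed with shape parameter $n-2$ given that the cell has $n$ sides \cite{Miles}. Also, stationarity under the equiprobable shrink dynamics, tested on the area $A$, would give $\E[2A-\ell A/2]=0$, that is, $\E\ell(Z_1)=4$. By the Mecke formula, $\E\ell(Z_1)$ is the mean number of sides of the Poisson zero cell, which is $\pi^2/2$ \cite{Matheron}.
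\end{remark}

\subsection{Examples}

\begin{enumerate}
\item[(1)] \emph{Interaction.} Let $f$ be any measurable function with values in $[a,b]$ of $s$, $H$, $c$ and the cells touching $c$. For instance, $f$ may favour cuts aligned with the neighbouring cells, by an arbitrarily large factor. Theorem \ref{Main} applies.

\item[(2)] \emph{Volume apportionments} \cite{Cowan,ST}. Split $c$ at rate $\ell(c)$ and choose the normal $e$ as for STIT. Place $H$ so that the volume fraction $G$ on one side has a symmetric density $g$. Assume that $g\in L^q(0,1)$ for some $q\in(1,2)$ and that $g$ is bounded away from zero on compact subsets of $(0,1)$. All symmetric Beta laws qualify. Then $f=g(G)\varphi$, where $\varphi=w(c,e)\Vol_{d-1}(c\cap H)/\Vol_d(c)\le d$. Hence $\int f^q\,d\Lambda\le d^{q-1}\|g\|_q^q\,\ell(c)$, and H\"older's inequality gives {\bf [Non-concentration]} with $\gamma=1-1/q$.

The centroid has distance at least $w(c,e)/(d+1)$ from both supporting hyperplanes with normal $e$ \cite{Schneider}. With $x_0=1/(2d+2)$, convexity therefore gives $\varphi\ge x_0^{d-1}$ and $x_0^d\le G\le1-x_0^d$ on $[c^{1/2}]$. So {\bf [Central cuts]} holds as well.

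If $\mathcal R$ is uniform, one may instead choose $e$ uniformly. This multiplies $f$ by $\ell(c)/w(c,e)\ge\kappa$. Both conditions persist, because $w(c,e)\ge\ell(c)|\langle e,v\rangle|$ for the direction $v$ of a diameter, and $|\langle e,v\rangle|^{1-q}$ is integrable. For $g=1$ this is the isotropic cut through a uniform point of the cell.

\item[(3)] \emph{Hard-core kernels} \cite{ST}. Let $0\le f(\cdot|c)\le1$, with $f=1$ on all hyperplanes containing a point of $c$ at distance at least $r$ from $\partial c$. If $\inr(c)\ge(d+1)r$, then $f=1$ on $[c^{1/2}]$ and $\lambda(c)\ge\ell(c)/2\ge\inr(c)$. Theorem \ref{Life}(a) applies.

\item[(4)] \emph{Other life-times.} Combine the STIT division rule, or a rule from (2), with the rate $\lambda(c)=V_j(c)^\alpha$, where $V_j$ is an intrinsic volume, $1\le j\le d$ and $\alpha>0$. Theorem \ref{Life}(a) gives a unique tessellation, which is stationary by uniqueness. For a constant rate there is none, by Theorem \ref{Life}(b). For $\lambda(c)=(\log(2+\Vol_d(c)))^\alpha$ there is one if and only if $\alpha>1$.
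\end{enumerate}

\section{Geometry of the Cells}\label{secGeometry}

Constants denoted by $C$ may change from line to line. They depend only on $d,\mathcal R,a,b,\gamma,\eta,\rho$ and on the parameters indicated. The scaling $(s,x)\mapsto(s/\alpha,\alpha x)$ preserves $\Lambda(dH)\,ds$. Like the translations, it maps regular kernels to regular kernels with the same constants. Put $a_0=a\eta/5$ and $\beta=\gamma/2$.

\begin{lemma}\label{Eff}
There is $\delta_0\in(0,1)$ with the following property. Call a split of $c$ \textbf{efficient} if $\ell(c^+),\ell(c^-)\le(1-\delta_0)\ell(c)$. Under any admissible density, the efficient splits have rate at least $4a_0\ell(c)$ and the others have rate at most $a_0\ell(c)$.
\end{lemma}

\begin{proof}
By scaling let $\ell(c)=1$, and choose $x>0$ with $b(2x)^\gamma\le a_0$. The hyperplanes in $[c]$ within distance $x$ of a parallel supporting hyperplane have $\Lambda$-measure at most $2x$, hence rate at most $a_0$.

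Let $H$ be any other hyperplane in $[c]$, with normal $e$ in the support of $\mathcal R$. The function $w(c,\cdot)-w(c^\pm,\cdot)$ is non-negative, $2/\kappa$-Lipschitz, and at least $x$ at $e$. It is therefore at least $x/2$ on the cap of radius $\kappa x/4$ about $e$. By compactness of the support, the $\mathcal R$-measure of these caps has a positive lower bound. Integration gives $1-\ell(c^\pm)\ge\delta_0$ for a constant $\delta_0>0$. Finally, the total rate is at least $5a_0$.
\end{proof}

\begin{lemma}\label{Apriori}
Consider a window process started from $W$ at time $u$. Let $s>u$, and take all expectations conditionally on $\F_u$.
\begin{itemize}
\item[(a)] There is a constant $p_0$ such that for all integers $j\ge0$,
\[
\E\sum_{c\in\Cells(Y(s))}\ell(c)^{p_0+j}\le C_j\,\ell(W)^{p_0}(s-u)^{-j}.
\]
\item[(b)] The number $N$ of cells at time $s$ that meet a given ball of radius $h$ satisfies $\E N^j\le2^je^{C_jh(s-u)}$ for all integers $j\ge1$.
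\item[(c)] If $0\in\Int W$, then $\E\ell(Z_s)\le C/(s-u)$ and $\E\Delta(Z_s)^{-\beta}\le\Delta(W)^{-\beta}+C(s-u)^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Shift time so that $u=0$. The drift of a functional means the density of its compensator.

(a) Choose $p_0$ with $2(1-\delta_0)^{p_0}\le1/2$, and let $p\ge p_0$. An efficient split of $c$ lowers $\sum\ell^p$ by at least $\ell(c)^p/2$, and any other split raises it by at most $\ell(c)^p$. By Lemma \ref{Eff}, $M_p(s)=\E\sum\ell(c)^p$ satisfies
\[
M_p(t)+a_0\int_s^tM_{p+1}(v)\,dv\le M_p(s),\qquad s<t.
\]
So each $M_p$ is non-increasing, and $M_{p+1}(s)\le2M_p(s/2)/(a_0s)$. Now use induction on $j$.

(b) By scaling, let the ball $B$ have radius $1$. Let $S$ be the sum of $2-(1+\ell(c))^{-\beta}$ over the cells meeting $B$, so that $N\le S\le2N$. Consider one of these cells and write $\ell=\ell(c)$.

Splits whose hyperplane hits $B$ have rate at most $2b\ell^{1-\gamma}$. They raise $S$ by at most $2$, and hence $S^j$ by at most $3^jS^{j-1}$. After any other split exactly one piece meets $B$, so $S$ does not increase. If such a split is efficient and $\ell\ge1$, then $S$ drops by at least $c_1\ell^{-\beta}$ for a constant $c_1>0$, and $S^j$ drops by at least $c_1\ell^{-\beta}S^{j-1}$. The contribution of the cell to the drift of $S^j$ is thus at most
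\[
S^{j-1}\Big(2\cdot3^jb\,\ell^{1-\gamma}-c_1\ell^{-\beta}\big(4a_0\ell-2b\ell^{1-\gamma}\big)\mathbf 1\{\ell\ge1\}\Big)\le C_jS^{j-1},
\]
since $\beta<\gamma$. There are $N\le S$ such cells, so the drift is at most $C_jS^j$. Initially $S\le2$, and Gronwall's inequality applies.

(c) The drift of $\ell(Z_s)$ is at most $-4a_0\delta_0\ell(Z_s)^2$. By Jensen's inequality, $m(s)=\E\ell(Z_s)$ satisfies $m'\le-4a_0\delta_0m^2$, whence $m(s)\le C/s$.

A split by $H$ replaces $\Delta$ by $\min(\Delta,\dist(0,H))$. Splits with $\dist(0,H)<x$ have rate at most $b\ell^{1-\gamma}(2x)^\gamma$. Since $2\Delta\le\ell$, the drift of $\Delta^{-\beta}$ is at most
\[
\int_0^\Delta\beta x^{-\beta-1}\,b\ell^{1-\gamma}(2x)^\gamma\,dx\le C\ell^{1-\beta}.
\]
Finally, $\E\ell(Z_v)^{1-\beta}\le Cv^{\beta-1}$, which we integrate over $(0,s)$.
\end{proof}

For a tessellation compatible with a regular kernel, apply (c) inside $Z_u$ and let $u\downarrow0$. As $\Delta(Z_u)\uparrow\infty$, monotone convergence for $\Delta(Z_s)^{-\beta}-\Delta(Z_u)^{-\beta}$ gives
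\begin{equation}\label{Zero}
\E\ell(Z_s)\le C/s,\qquad\E\Delta(Z_s)^{-\beta}\le Cs^\beta .
\end{equation}

The next lemma will limit the speed at which influence spreads. Put $\varepsilon=1/(8d+16)$. For an integer $k\ge2$ write
\[
t=2^k,\qquad D=t^{\varepsilon-1},\qquad n=\lceil t^{1/4}\rceil .
\]
Consider two window processes with a common filtration, both started from a polytope $Q$ at time $2$. A \textbf{chain} is a sequence of splits, each in either process, at strictly increasing times in $(t,2t]$, such that consecutive split cells are at distance at most $(2\rho+1)D$. Let $E_k$ be the event that all cells of both processes have diameter at most $D$ at time $t$, and that there is no chain of length $n$.

\begin{lemma}\label{Chains}
If $Q\subseteq B_M$, then $\P(E_k^c\,|\,\F_2)\le C_M2^{-k}$.
\end{lemma}

\begin{proof}
Constants here may depend on $M$. By Lemma \ref{Apriori}(a), the diameter condition fails with probability at most $C_jD^{-p_0-j}t^{-j}\le C_jt^{p_0-\varepsilon j}$. This is at most $C/t$ for a fixed large $j$.

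Take the balls of radius $1/t$ centred on the grid $(t\sqrt d)^{-1}\mathbb Z^d$. They cover $\R^d$, and at most $Ct^d$ of them meet $Q$. Let $\zeta$ be the first time one of them meets more than $t^\varepsilon$ cells of one process. By Lemma \ref{Apriori}(b), $\P(\zeta\le2t\,|\,\F_2)\le C_jt^{d-\varepsilon j}\le C/t$ for a fixed large $j$.

Suppose the diameter condition holds. During $(t,\zeta]$ each cell splits at rate at most $bD$, so the total rate is at most $Ct^d$. The $(2\rho+1)D$-neighbourhood of a set of diameter at most $D$ is covered by $Ct^{d\varepsilon}$ grid balls. The cells meeting it therefore have total rate at most
\[
\mu=Ct^{d\varepsilon}\,t^\varepsilon D=Ct^{-7/8}.
\]
Let $X_i(s)$ be the number of chains of length $i$ completed by time $s\wedge\zeta$. Given $\F_t$, compensation of the last split yields $\E X_1(s)\le Ct^d(s-t)$ and $\E X_{i+1}(s)\le\mu\int_t^s\E X_i(v)\,dv$. Hence
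\[
\E X_n(2t)\le Ct^{d+1}\frac{(Ct^{1/8})^{n-1}}{n!}\le\frac Ct,
\]
because $n!\ge(n/e)^n$ and $n\ge t^{1/4}$.
\end{proof}

\section{The Coupling Construction and Proofs of Theorems \ref{Main} and \ref{Life}}\label{secProof}

\subsection{The Coupling Construction}

Let $\Phi$ be regular. Define the \textbf{reference process} $Y^R$ as the $\Phi$-process started from $[-R,R]^d$ at time $0$ that uses the density $1$ for all cells not covered by (\ref{Inner}). Its intensities are functions of its own past.

\begin{proposition}\label{Key}
Let $Y$ be a $\Phi$-process started from $W\supseteq B_R$ at a time $u\le1/(2R)$. On an extension of the probability space there is a copy $Y'$ of $Y^R$ such that $\P(Y|_{B_r}\ne Y'|_{B_r})\le C(r/R)^\theta$ for all $r>0$.
\end{proposition}

\paragraph{The Construction.}
Run $Y'$ independently of $Y$ until time $1/R$. From then on, call a cell of $Y$ and a cell of $Y'$ \textbf{partners} if they are equal, or if they are the two zero cells $Z,Z'$. Each cell has at most one partner. Partners with current densities $g,g'$ are cut simultaneously by the same hyperplane with density
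\[
\bar g=\begin{cases}\min(g,g')&\text{if they are equal},\\ \frac12\min(g,g')&\text{otherwise}.\end{cases}
\]
They are cut separately with densities $g-\bar g$ and $g'-\bar g$. For a cell without a partner put $\bar g=0$.

To realize this, let $Y'$ copy each split of $Y$ with probability $\bar g/g$, and generate the remaining splits of $Y'$ by thinning an independent Poisson process. In the enlarged filtration, again written $(\F_s)$, the two processes have densities $g$ and $g'$. In particular, $Y'$ has the law of $Y^R$. A split is \textbf{shared} if the same triple $(s,c,H)$ occurs in both processes.

\paragraph{Steering the zero cells.}
Choose linearly independent $e_1,\dots,e_d$ in the support of $\mathcal R$, and let $P=\{x:|\langle x,e_i\rangle|\le1\text{ for all }i\}$. A \textbf{move} cuts a convex body $K$ with $0\in\Int K$ by a hyperplane that has one of the normals $e_i$, meets $\Int K^\eta$ and avoids the origin. The piece containing the origin is kept.

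\begin{lemma}\label{Steer}
For every such $K$ and all sufficiently small $h>0$, finitely many moves turn $K$ into $hP$.
\end{lemma}

\begin{proof}
By the centroid inequality recalled in Example (2), a move with normal $e_i$ multiplies the width in that direction by at most $1-(1-\eta)/(d+1)$. Cycling through the normals, we reach a body contained in $\Int K$. It is bounded by cuts only, so it is a parallelotope with normals $e_1,\dots,e_d$.

The coordinates $\langle x,e_i\rangle$ can now be treated separately. We have an interval $J$ with $0$ in its interior, and may cut it at any non-zero point at distance less than $\eta|J|/2$ from its midpoint. We must reach $[-h,h]$.

Let $m=\dist(0,\partial J)$. Cut repeatedly at an odd multiple of $h$ nearest to the midpoint, until both original endpoints are gone. Before each such cut the length is at least $m$, so the cut is allowed if $h<\eta m/2$. The resulting interval has odd multiples of $h$ as endpoints and length $2hn\ge m/2-h$. Thus the integer $n$ is large when $h$ is small.

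From such an interval we can pass to one of length $2hn'$, for any integer $n'$ with $n/2\le n'<(1+\eta)n/2$. Indeed, the two subintervals of that length sharing an endpoint with it cover it, so one of them contains $0$. Let $2^{k-1}<n\le2^k$, and take the largest allowed $n'\le2^{k-1}$. For large $n$, either $n'=2^{k-1}$ or
\[
n'/2^{k-1}\ge(1+\eta/2)\,n/2^k.
\]
So if $n$ is large enough initially, we reach a power of two in a number of steps bounded in terms of $\eta$. Exact halving then leads to $[-h,h]$.
\end{proof}

In the next two lemmas the coupling is in force from time $1$ on. We work conditionally on $\F_1$, on the event
\begin{equation}\label{Good}
B_{1/M}\subseteq Z_1,Z_1'\subseteq B_M .
\end{equation}

\begin{lemma}\label{Meet}
There are $\delta,q_1>0$, depending only on $M$ and the fixed constants, such that $Z_2=Z_2'\supseteq B_{2\delta}$ with probability at least $q_1$.
\end{lemma}

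\begin{proof}
Let $K,K'$ be convex bodies containing $B_{1/M}$ and contained in the closure of $B_M$. By Lemma \ref{Steer}, for suitable $h'<h$ there is a finite programme that first turns $K$ into $hP$, then turns $K'$ into $hP$, and then turns both into $h'P$ by simultaneous moves.

The programme is stable under small perturbations of $K$, $K'$ and the hyperplanes, including their normals. Centroids are continuous in the Hausdorff metric, and so are intersections with a common interior point. Hence each perturbed hyperplane still meets the relevant cores and avoids the origin. Let $\tilde K,\tilde K'$ be the perturbed bodies before the simultaneous moves, and let $\Pi$ be the intersection of the half-spaces kept in those moves. The body $\tilde K$ is close to $hP$, and $\tilde K\cap\Pi$ is close to $h'P$. So $\tilde K\cap\Pi\subset\Int\tilde K$, which by convexity forces $\Pi\subset\tilde K$. Likewise $\Pi\subset\tilde K'$. Both final bodies thus equal $\Pi$, and they contain $\frac12h'P$.

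The pairs $(K,K')$ form a compact set, so finitely many programmes suffice. This determines $\delta$. A programme with $m$ steps comes with open sets $U_1,\dots,U_m$ of permitted hyperplanes, and $\Lambda(U_i)>0$ by the choice of the normals.

Take a programme valid for $(Z_1,Z_1')$ and divide $(1,2]$ into $m$ equal intervals. Prescribe that in the $i$-th interval the zero cells perform exactly the $i$-th step if they are still different, and do not split if they are already equal. While they differ, the prescribed step has rate at least $a\Lambda(U_i)/2$, whether it is separate or simultaneous. All splits of the zero cells together have rate at most $4bM$. The prescription is therefore followed with probability at least
\[
e^{-4bM}\prod_{i=1}^m\min\Big(1,\frac{a\Lambda(U_i)}{2m}\Big),
\]
and then $Z_2=Z_2'\supseteq\frac12h'P$.
\end{proof}

\paragraph{Permanent agreement.}
We next show that equal zero cells can lead to agreement for all time, and that a failure is detected early.

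\begin{lemma}\label{Trial}
There is a random $\nu\in\{1,2,\dots,\infty\}$ such that $2^\nu$ is a stopping time, $Y|_{B_\delta}=Y'|_{B_\delta}$ a.s.\ on $\{\nu=\infty\}$, and
\[
\P(\nu=\infty)\ge q_0,\qquad\P(\nu=k)\le C_M2^{-k}\quad(k<\infty).
\]
Here $q_0>0$ depends only on $M$ and the fixed constants.
\end{lemma}

\begin{proof}
On the event of Lemma \ref{Meet} put $Q=Z_2=Z_2'$, and let $E_k$ refer to the two processes inside $Q$.

\emph{Step 1: spread of disagreement.} Use the notation $t,D,n$ of Lemma \ref{Chains}. Suppose that $E_k$ occurs and that $Y(t)$ and $Y'(t)$ have the same trace on $B_x$, where $x\le2\delta$. We claim that a.s.\ $Y(2t)$ and $Y'(2t)$ have the same trace on $B_{x-(2\rho+2)nD}$.

For $s\in(t,2t]$, let $U_s$ be $B_x$ with all cells removed that underwent an unshared split during $(t,s)$. It is open, and the traces of $Y(s-)$ and $Y'(s-)$ agree on it. Let $c\subseteq Q$ be a cell of $Y(s-)$. Since $1/s\le D$, either $c$ is within distance $2\rho D$ of $\R^d\setminus B_x$, or $\Nb_s(c,Y(s-))$ consists of cells in $Q$ and lies within distance $(2\rho+1)D$ of $c$.

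If $\Nb_s(c,Y(s-))\subset U_s$, then $c$ is also a cell of $Y'(s-)$, with the same neighbourhood. By (\ref{Inner}) and {\bf [Locality]} its two densities agree, so unshared splits of $c$ have intensity zero. The same reasoning applies with the processes interchanged. Hence a.s.\ each cell in $Q$ with an unshared split in $(t,2t]$ is within distance $(2\rho+1)D$ either of $\R^d\setminus B_x$ or of a cell in $Q$ with an earlier unshared split in that interval.

Tracing these splits backwards gives a chain, whose length is less than $n$. All such cells therefore lie entirely within distance $(2\rho+2)nD$ of $\R^d\setminus B_x$. This proves the claim.

\emph{Step 2: definition of $\nu$.} Note that $nD\le2\cdot2^{-k/2}$. With $C_M$ from Lemma \ref{Chains}, fix $k_0\ge2$ such that
\[
\sum_{k\ge k_0}(4\rho+4)2^{-k/2}\le\delta,\qquad\sum_{k\ge k_0}C_M2^{-k}\le\frac14,
\]
and put $T=2^{k_0}$. Let $A$ be the event that $Z_2=Z_2'\supseteq B_{2\delta}$ and that all splits in $Q$ during $(2,T]$ are shared. Off $A$ put $\nu=k_0$. On $A$ put $\nu=1+\inf\{k\ge k_0:E_k\text{ fails}\}$.

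Then $\{\nu=k\}\in\F_{2^k}$. The bound on $\P(\nu=k)$ follows from Lemma \ref{Chains}, after enlarging the constant to cover $k=k_0$. On $\{\nu=\infty\}$, Step 1 and induction give $Y|_{B_\delta}=Y'|_{B_\delta}$.

\emph{Step 3: probability of success.} Condition on $\F_2$, on the event of Lemma \ref{Meet}. Fix an integer $m\ge4e^{2bMT}$. Let $\sigma$ be the minimum of $T$, the time of the first unshared split in $Q$, and the time of the $m$-th shared split in $Q$. On $(2,\sigma]$ the unshared splits in $Q$ have total intensity at most $4bMm$. Suppress them by the density (\ref{Girsanov}). This gives a probability measure $\P^*\le e^{4bMmT}\,\P$.

Under $\P^*$ the cells in $Q$ are common to both processes up to $\sigma$ and split with the admissible densities $\min(g,g')$. Afterwards the densities are $g$ and $g'$. So both processes in $Q$ are still window processes. By Lemma \ref{Chains}, some $E_k$ with $k\ge k_0$ fails with $\P^*$-probability at most $1/4$. By the Yule bound, $Y$ has $m$ splits in $Q$ by time $T$ with $\P^*$-probability at most $e^{2bMT}/m\le1/4$. Therefore $\P^*(\nu=\infty)\ge1/2$, and we can take $q_0=\frac12q_1e^{-4bMmT}$.
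\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
For $n\ge0$ let $s_n=2^n/R$, write $\E_n$ for the expectation given $\F_{s_n}$, and put
\[
V_n=s_n\ell(Z_{s_n})+s_n\ell(Z'_{s_n})+(s_n\Delta(Z_{s_n}))^{-\beta}+(s_n\Delta(Z'_{s_n}))^{-\beta}.
\]
Lemma \ref{Apriori}(c) gives
\begin{equation}\label{Drift}
\E V_0\le C,\qquad\E_nV_{n+1}\le2^{-\beta}V_n+C .
\end{equation}
Fix $\chi\in(0,1)$ and $v\ge1$ such that $\E_nV_{n+1}\le\chi^2V_n$ on $\{V_n>v\}$. On that event put $\tau_n=n+1$.

On $\{V_n\le v\}$, rescale so that $s_n$ becomes time $1$. Then (\ref{Good}) holds with a constant $M$, and we put $\tau_n=n+\nu$ with $\nu$ from Lemma \ref{Trial}. If $\tau_n=\infty$, the processes have the same trace on $B_{\delta/s_n}$.

Let $G_n=1+\alpha\sqrt{V_n}$. We claim that for suitable constants $\alpha,\theta>0$ and $\omega<1$,
\begin{equation}\label{Contract}
\E_n\big[2^{\theta(\tau_n-n)}G_{\tau_n};\ \tau_n<\infty\big]\le\omega G_n .
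\end{equation}
On $\{V_n\le v\}$, (\ref{Drift}) gives $\E_nV_{n+k}\le C$ for all $k$. For $\theta\le1/4$ the Cauchy--Schwarz inequality then yields
\[
\E_n\big[2^{\theta\nu}\sqrt{V_{n+\nu}};\ \nu<\infty\big]\le\sum_{k\ge1}2^{k/4}\,C2^{-k/2}=:C_1 .
\]
Moreover, for small $\theta$,
\[
\E_n[2^{\theta\nu};\ \nu<\infty]\le1-q_0+C\sum_{k\ge1}(2^{\theta k}-1)2^{-k}\le1-q_0/2 .
\]
With $\alpha=q_0/(4C_1)$, the left side of (\ref{Contract}) is at most $1-q_0/4$. On $\{V_n>v\}$ it is at most
\[
2^\theta\big(1+\alpha\chi\sqrt{V_n}\big)\le2^\theta\,\frac{1+\alpha\chi}{1+\alpha}\,G_n .
\]
Decreasing $\theta$ if necessary proves (\ref{Contract}).

Put $n_0=0$ and $n_{i+1}=\tau_{n_i}$ as long as $n_i<\infty$. By (\ref{Contract}), $\E[2^{\theta n_i};n_i<\infty]\le\omega^i\,\E G_0$. So there is a.s.\ a last finite term $n_*$, and $\E2^{\theta n_*}\le C$. The traces agree on the ball of radius $\delta R2^{-n_*}$, and Markov's inequality finishes the proof.
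\end{proof}

\subsection{Completion of the Proof of Theorem \ref{Main}}

\paragraph{Existence.}
Choose $R_n\uparrow\infty$ with $R_n\ge n$ and $C(n/R_n)^\theta\le2^{-n}$. By Proposition \ref{Key}, the processes $Y^{R_n}$ and $Y^{R_{n+1}}$ can be coupled to have the same trace on $B_n$ with probability at least $1-2^{-n}$. Glue these couplings together. By the Borel--Cantelli lemma, a.s.\ the trace on each ball is eventually constant.

Fix $u=1/m$ with $m$ a positive integer, and let $Z_u^n$ be the zero cell of $Y^{R_n}(u)$. Lemma \ref{Apriori}(c) and Fatou's lemma give $\liminf_n\ell(Z_u^n)<\infty$. So some random ball contains $Z^n_u$ for infinitely many $n$. It follows that $Z_u^n$ is eventually equal to a polytope $Z_u$, and that the whole evolution inside it is eventually constant. Fatou's lemma also gives $\E\Delta(Z_u)^{-\beta}\le Cu^\beta$, so $Z_{1/m}\uparrow\R^d$. The limiting evolutions inside the cells $Z_{1/m}$ therefore form a nested tessellation $Y^\Phi$ with distinct birth times.

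By the monotone class theorem, it suffices to check (\ref{Comp}), with both sides finite, for
\[
\xi_s(c,H)=\mathbf 1_F\,\mathbf 1_{(u,t]}(s)\,\mathbf 1_A(c,H).
\]
Here $0<u<t$, the event $F$ is determined by the trace on a ball up to time $u$, and $A$ is a Borel set of pairs $(c,H)$ with $c$ in a fixed ball $B_L$. The identity holds for each $Y^{R_n}$ with its own densities.

All cells and neighbourhoods involved in the two sides lie in one bounded random set. For large $n$, the random variables under the two expectations therefore equal those for $Y^\Phi$ and $\Phi$. They are bounded by a constant times the number of cells meeting $B_L$ at time $t$, which is bounded in $L^2$ uniformly in $n$ by Lemma \ref{Apriori}(b). So the identity passes to the limit.

\paragraph{Uniqueness and finite volume approximation.}
Let $Y$ be any compatible tessellation. Apply Proposition \ref{Key} to its evolution inside $Z_u$, conditionally on $B_R\subseteq Z_u$. The probability of this condition tends to $1$ as $u\downarrow0$. Hence
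\[
\TV\big(\mathcal L(Y|_{B_r}),\mathcal L(Y^R|_{B_r})\big)\le C(r/R)^\theta .
\]
Letting $R\to\infty$ identifies the law of each trace $Y|_{B_r}$, and so the law of $Y$. Part (a) follows from Proposition \ref{Key} and the triangle inequality. Part (c) follows because a map preserving the intensities preserves compatibility.

\paragraph{Mixing.}
We may assume that $q:=(r/R)^{1/3}\le1/2$. Put $L=r/q$ and $u=q/L=1/(qR)$. Let $W_i$ be the cell of $Y^\Phi(u)$ containing $x_i$. By (\ref{Zero}), applied with origin $x_i$, the event that $x_i+B_L\subseteq W_i$ and $\diam W_i<R$ for all $i$ fails with probability at most $Cmq^\beta$. On this $\F_u$-measurable event the cells $W_i$ are distinct.

On that event, couple the evolution in $W_i$ with a reference process $Y_i'$ in $x_i+[-L,L]^d$, using independent auxiliary randomness for each $i$. Off the event, run the $Y_i'$ independently. No two of the $Y_i'$ split simultaneously, and the intensities of each are functions of its own past. Their joint intensities are thus those of independent reference processes, so they are independent.

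By Proposition \ref{Key}, each $Y_i'$ agrees with $Y^\Phi$ on $x_i+B_r$, for all $i$ at once, outside an event of probability at most $Cm(q^\beta+q^\theta)$. The case $m=1$ compares the marginals. This proves (b), after replacing $\theta$ by $\min(\beta,\theta)/3$.

\paragraph{The typical cell and the zero cell.}
In (d), stationarity, scaling and mixing follow from (b) and (c). Lemma \ref{Apriori}(b), applied inside $Z_u$ with $u\downarrow0$, shows that the mean number of cells meeting a ball is finite. So the cell intensity is positive and finite, and by scaling it equals $\lambda_1t^d$. The mean volume of the typical cell is its reciprocal. The statement on the zero cell holds for every stationary tessellation \cite[Thm.\ 10.4.1]{SW}.

The last formula follows from the balance argument of \cite{ST}. Each split adds one cell, so (\ref{Comp}), Campbell's theorem and scaling give
\[
\lambda_1(t^d-u^d)=\int_u^t\lambda_1s^d\,\frac{\E\ell(\TCell(1))}{s}\,ds .
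\]
Hence $\E\ell(\TCell(1))=d$.

For (e), the process $(e^\tau Z_{e^\tau})_{\tau\in\R}$ follows the stated dynamics and is stationary by scaling. Started instead from $W$, the dynamics at time $\tau$ has the law of the zero cell at time $1$ of the $\Phi$-dynamics started from $e^\tau W$ at time $e^{-\tau}$. Apply (a) with $R=e^\tau\min(\Delta(W),1/2)$ and $r=\sqrt R$. By (\ref{Zero}), $\P(Z_1\not\subset B_r)\le C/r$. The total variation distance is thus at most $C(R^{-\theta/2}+R^{-1/2})$. Convergence from every initial state implies that the stationary law is unique.\hfill$\Box$

\subsection{Proof of Theorem \ref{Life}}

\paragraph{Reduction to the zero cell.}
A \textbf{$\Phi$-spine} is a Markov jump process $(Z_s)_{s>0}$ of polytopes with $0\in\Int Z_s$ and $Z_s\uparrow\R^d$ as $s\downarrow0$, in which $Z$ is cut with intensity $\Phi(dH|Z)$ and the piece containing the origin is kept.

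Let $Y$ be compatible with $\Phi$. Given $\F_u$, its evolution inside $Z_u$ is the finite volume $\Phi$-dynamics, which does not explode because $\lambda$ is locally bounded. So the zero cells form a $\Phi$-spine, and its law determines that of $Y$.

Conversely, given a $\Phi$-spine, run an independent finite volume dynamics in each discarded piece from the time it is cut off, as in \cite{MNW,ST,MN23}. For each $u$, the splits inside $Z_u$ after time $u$ then have intensities $\Phi$. Letting $u\downarrow0$ shows that the result is a compatible nested tessellation. It remains to decide existence and uniqueness of $\Phi$-spines.

\paragraph{The change of clock.}
Let $\Psi(\cdot|c)=\ell(c)\Phi(\cdot|c)/\lambda(c)$ for large $c$, and let $\Psi$ be the STIT kernel for all other $c$. This kernel is regular, so by Theorem \ref{Main} there is exactly one $\Psi$-spine in law. For any spine let $\sigma=\inf\{s:B_{r_0}\not\subseteq Z_s\}>0$. Before $\sigma$ the cells are large. There the two dynamics have the same jump chain, and their rates differ by the factor $\lambda/\ell$.

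Given a $\Phi$-spine and $u<\sigma$, the clock $\int_u^s(\lambda/\ell)(Z_v)\,dv$ turns it, up to $\sigma$, into the $\Psi$-dynamics started from $Z_u$. By Lemma \ref{Apriori}(c), the latter still contains $B_{r_0}$ after a time $t$ with probability at most $C/(r_0t)$, whatever $Z_u$ is. Thus $\sigma<\infty$, and letting $u\downarrow0$ gives $\int_0^\sigma(\lambda/\ell)(Z_v)\,dv<\infty$ a.s.

We may therefore run this clock from $0$ and continue after $\sigma$ with the $\Psi$-dynamics. By the strong Markov property the result is the $\Psi$-spine $\tilde Z$. With $\tilde\sigma$ its exit time, it satisfies
\begin{equation}\label{Clock}
\int_0^{\tilde\sigma}\frac{\ell(\tilde Z_s)}{\lambda(\tilde Z_s)}\,ds<\infty\qquad\text{a.s.},
\end{equation}
since the integral equals $\sigma$. The inverse clock recovers the $\Phi$-spine up to and including time $\sigma$, and the Markov property determines its law afterwards. This proves uniqueness.

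Conversely, if the $\Psi$-spine satisfies (\ref{Clock}), then the inverse clock followed by the $\Phi$-dynamics produces a $\Phi$-spine. So existence is equivalent to (\ref{Clock}).

\paragraph{The integral test.}
By (\ref{Zero}), monotonicity and the Borel--Cantelli lemma along $s=2^{-k}$, a.s.
\[
\Delta(\tilde Z_s)\ge s^{-1/2}\quad\text{and}\quad\diam\tilde Z_s\le s^{-2}\qquad\text{for all small }s .
\]
In case (a), the integrand in (\ref{Clock}) is at most $\ell(\tilde Z_s)/\psi(s^{-1/2})$ for small $s$. By (\ref{Zero}), the integral of this over $(0,1)$ has expectation at most $CI(\psi)<\infty$. So (\ref{Clock}) holds.

In case (b), (\ref{Clock}) would make $J=\int_0^1\ell(\tilde Z_s)/\psi(s^{-2})\,ds$ a.s.\ finite. Choose $L$ with $\P(J\le L)\ge3/4$. By (\ref{Zero}) and $\ell\ge2\Delta$, there is $x>0$ with $\P(\ell(\tilde Z_s)\ge x/s)\ge1/2$ for all $s$. Then
\[
L\ge\E[J;\,J\le L]\ge\frac x4\int_0^1\frac{ds}{s\,\psi(s^{-2})}=\frac x8I(\psi)=\infty,
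\]
a contradiction.\hfill$\Box$

\appendix
\section{Argument for Proposition \ref{Counter}}

\paragraph{The kernel.}
Let $g$ be a continuous probability density that is symmetric about $1/2$ and positive exactly on $(1/3,2/3)$. A polygon $c$ with $n$ vertices splits at rate $\ell(c)$ as follows. Choose a vertex $v$ uniformly, and independent variables $U,U'$ with density $g$. Let $e$ be the unit vector dividing the arc of outer normals at $v$ in the ratio $U:(1-U)$. Cut along the line
\[
\langle x,e\rangle=\langle v,e\rangle-U'\delta(c).
\]
Here $\delta(c)$ is half the supremum of those $\delta$ for which every such line separates its vertex from the other vertices and cuts off at most the fraction $2^{-n}$ of the area.

The rule commutes with similarities, and its density is a sum of $n$ continuous functions of the line. So the kernel is shape-driven and satisfies [SKR1]. Each split produces a triangle and an $(n+1)$-gon.

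\paragraph{Verification of [SKR2].}
We check Doeblin's condition: some power of the transition kernel dominates a fixed non-zero measure, uniformly in the initial polygon. This implies that there is exactly one invariant probability measure.

With probability $1/2$, the first step yields a triangle. A normalized triangle is determined by the angles $\phi_0<\phi_1<\phi_2<\phi_0+2\pi$ of its outer normals. With probability $1/6$, the next step selects the vertex between the last two normals and keeps the triangle. Its normals are then $\phi_1$, $\phi_2$ and $\phi_3=\phi_1+U(\phi_2-\phi_1)+\pi$. Along repeated steps of this kind, the gaps $x_k=\phi_{k+1}-\phi_k\in(0,\pi)$ satisfy
\[
x_{k+1}=\pi-U_kx_k,
\]
with independent $U_k$ of density $g$.

Let $J=[2\pi/3-0.01,\,2\pi/3+0.01]$. The map $x\mapsto\pi-x/2$ contracts to $2\pi/3$. Keeping the $U_k$ close to $1/2$ therefore brings the gap into $J$ after a fixed number of steps, with probability bounded below. On $J\times J$ the transition density $g((\pi-x')/x)/x$ has a positive lower bound. So the law of the next $m+2$ gaps dominates a positive multiple of the uniform law on $J^{m+2}$.

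For a fixed large $m$, the sum of $m$ independent uniform variables on $J$, taken modulo $2\pi$, has a density bounded below on the circle. Hence for a fixed $k$ the law of $(\phi_k\bmod2\pi,\,x_k,\,x_{k+1})$ dominates a fixed multiple of Lebesgue measure on $[0,2\pi)\times J^2$. This is Doeblin's condition.

\paragraph{Non-existence.}
Suppose $Y$ is stationary and compatible, and let $0<u<1$. In each cell of $Y(u)$, follow the non-triangular piece at every split. The number of vertices rises by one each time, so at time $1$ this descendant retains at least the fraction $\prod_{n\ge3}(1-2^{-n})\ge3/4$ of the area.

By stationarity and Campbell's theorem, the origin lies in one of these descendants with probability at least $3/4$. Thus
\[
\P\big(\Vol_2(Z_1)\ge\tfrac34\Vol_2(Z_u)\big)\ge\tfrac34\qquad\text{for all }u\in(0,1).
\]
This is impossible, since $Z_1$ is bounded and $Z_u\uparrow\R^2$. Part (a) follows.

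\paragraph{Failure of [SKR2].}
For (b), choose $v$ uniformly among the vertices with the largest interior angle, and leave the rest of the rule unchanged. The kernel is still shape-driven and satisfies [SKR1]. The triangle keeps the angle at $v$, and the other piece acquires two strictly larger angles. So the largest angle is a bounded function that never decreases along the shape chain and increases strictly with probability at least $1/2$ at each step. Hence no invariant probability measure exists.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{BM} J. van den Berg and C. Maes, Disagreement percolation in the study of Markov fields, \emph{Ann. Probab.} 22 (1994).

\bibitem{Bertoin} J. Bertoin, \emph{Random Fragmentation and Coagulation Processes}, Cambridge University Press, 2006.

\bibitem{Cowan} R. Cowan, New classes of random tessellations arising from iterative division of cells, \emph{Adv. in Appl. Probab.} 42 (2010).

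\bibitem{GST} H.-O. Georgii, T. Schreiber and C. Th\"ale, Branching random tessellations with interaction: a thermodynamic view, \emph{Ann. Probab.} 43 (2015), 1892--1943.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

\bibitem{Jacod} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975).

\bibitem{MN14} S. Mart\'inez and W. Nagel, STIT tessellations have trivial tail $\sigma$-algebra, \emph{Adv. in Appl. Probab.} 46 (2014).

\bibitem{MN16} S. Mart\'inez and W. Nagel, The $\beta$-mixing rate of STIT tessellations, arXiv:1406.2798.

\bibitem{MN23} S. Mart\'inez and W. Nagel, Tessellation-valued processes that are generated by cell division, arXiv:2303.16297.

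\bibitem{Matheron} G. Matheron, \emph{Random Sets and Integral Geometry}, Wiley, 1975.

\bibitem{MNW} J. Mecke, W. Nagel and V. Wei\ss, A global construction of homogeneous random planar tessellations that are stable under iteration, \emph{Stochastics} 80 (2008).

\bibitem{Miles} R. E. Miles, Random polygons determined by random lines in a plane, \emph{Proc. Nat. Acad. Sci. USA} 52 (1964).

\bibitem{NB} W. Nagel and E. Biehler, Consistency of constructions for cell division processes, \emph{Adv. in Appl. Probab.} 47 (2015), 640--651.

\bibitem{NW} W. Nagel and V. Wei\ss, Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration, \emph{Adv. in Appl. Probab.} 37 (2005).

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

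\bibitem{ST} T. Schreiber and C. Th\"ale, Shape-driven nested Markov tessellations, arXiv:1101.5973 (2011). All statements are cited from this version.

\end{thebibliography}

\end{document}
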